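\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees of $m$-harmonic polynomials]
{Degrees of $m$-harmonic polynomials and a Taylor formula for Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Felder--Veselov formula for the Poincar\'e
polynomial of the space of $m$-harmonic polynomials of a finite Coxeter
group. A Taylor expansion turns the Dunkl operators, acting on certain
piecewise polynomial functions, into ordinary partial derivatives, and a
count of dimensions shows that this expansion is bijective. Besides
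classical invariant theory, only the commutativity of the Dunkl operators
is assumed. The theorem of Feigin and Veselov that all local solutions of
the $m$-harmonic system are polynomials, on which the original proof
depends, comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite reflection group $G$ of the Euclidean space $\R^n$, acting
also on $V=\C^n$. Choose one normal vector $\alpha$ for each of its $N$
reflections $s_\alpha$, and let $A$ be the set of these vectors. A
\emph{multiplicity} is a collection of integers $m_\alpha\geq0$ depending
only on the conjugacy class of $s_\alpha$. Let $S=\oplus_k S^k$ be the algebra
of polynomials on $V$. Through the inner product, each $p\in S$ also defines
a differential operator $p(\partial)$ with constant coefficients.

The classical theory \cite{Chevalley,Steinberg,Helgason} tells us that
$S^G=\C[\sigma_1,\dots,\sigma_n]$, where the $\sigma_i$ are algebraically
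independent and homogeneous, of degrees $d_i$ with $\sum(d_i-1)=N$. The
polynomials killed by all $\sigma_i(\partial)$ are called harmonic. They form a
graded $G$-module $H_0$ of dimension $|G|$, and multiplication is an isomorphism
\begin{equation}\label{e-chev}
S^G\otimes H_0\cong S .
\end{equation}

The operators $\sigma_i(\partial)$ have commuting deformations $\mathcal L_i$,
the quantum integrals of the Calogero--Moser operator
$\Delta-\sum_{\alpha\in A}2m_\alpha(\alpha,x)^{-1}\partial_\alpha$; their
definition is recalled in Section \ref{s-2}. Feigin and Veselov
\cite{FeiginVeselov} introduced the space $H_m$ of \emph{$m$-harmonic
polynomials}, the solutions of
\begin{equation}\label{e-mhar}
\mathcal L_1\phi=\dots=\mathcal L_n\phi=0,
\end{equation}
and Felder and Veselov \cite{FelderVeselov} determined their degrees.

To state the result, write $P(W,t)=\sum_d t^d\dim W^d$ for a graded space $W$.
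Let $V_1,\dots,V_p$ represent the isomorphism classes of simple $G$-modules,
and put
\[
P_j(t)=\sum_k t^k\dim\mathrm{Hom}_G(V_j,H_0^k).
\]
Denote by $V_{j,\alpha}^-$ the subspace of $V_j$ on which $s_\alpha=-1$.
The central element $\sum_{\alpha}m_\alpha(1-s_\alpha)$ of $\C[G]$ acts on $V_j$
as a scalar. Taking the trace, one finds that this scalar is
\begin{equation}\label{e-d}
d_j^-(m)=\sum_{\alpha\in A}\frac{2m_\alpha\dim V_{j,\alpha}^-}{\dim V_j}.
\end{equation}
When its terms are grouped by conjugacy classes, this becomes the sum
$\sum_a m_ad_a^-(V_j)$ of \cite{FelderVeselov}.

\begin{thm}[\cite{FeiginVeselov,FelderVeselov}]\label{t-main}
Every holomorphic solution of \eqref{e-mhar} on a connected open subset of the
complement of the reflection hyperplanes is a polynomial. The space $H_m$ of
these polynomials is graded, has dimension $|G|$, and
\begin{equation}\label{e-main}
P(H_m,t)=\sum_{j=1}^p\dim(V_j)\,t^{d_j^-(m)}P_j(t).
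\end{equation}
This polynomial has degree $M=\sum_{\alpha\in A}(2m_\alpha+1)$, and
$P(H_m,t)=t^MP(H_m,t^{-1})$.
\end{thm}

For $G=S_3$, for instance, the three simple modules have $P_j=1,\ t+t^2,\ t^3$
and $d_j^-(m)=0,\ 3m,\ 6m$, so that
$P(H_m,t)=1+2t^{3m+1}+2t^{3m+2}+t^{6m+3}$.

The proof in \cite{FelderVeselov} constructs a Matsuo--Cherednik isomorphism
between \eqref{e-mhar} and a system of Knizhnik--Zamolodchikov (KZ) equations.
It takes the polynomiality and the number of the solutions from
\cite{FeiginVeselov}, where they are derived from the Baker--Akhiezer function
by analytic continuation in a spectral parameter. As pointed out in
\cite{FelderVeselov}, the formula can also be read off from Opdam's work
\cite{Opdam1,Opdam2}, which uses monodromy and Hecke algebras. Later proofs
compute instead the Poincar\'e series of the ring of quasi-invariants, which is
related to that of $H_m$ by a theorem of Etingof and Ginzburg \cite{EG}.
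Those of Berest, Etingof and Ginzburg \cite{BEG} (see also \cite{ES}) and of
Berest and Chalykh \cite{BC} rest on the semisimplicity of the category
$\mathcal O$ of the rational Cherednik algebra at integer multiplicities.
Garsia and Wallach \cite{GW} treat this ring by more elementary means,
apart from the non-degeneracy of a certain bilinear form.

The proof given here needs none of these results. We let the Dunkl operators
act on functions on $|G|$ disjoint balls permuted by $G$. Their joint kernel
$K$ has dimension at most $|G|$, and Taylor expansion with respect to the Dunkl
operators embeds into $S\otimes K$ all functions on which they act nilpotently.
Among these functions is a space $Q$ of piecewise polynomials which is, up to a
shift of degrees, at least as large as $|G|$ copies of $S$. This leaves no
room: $K$ is the regular representation and $Q$ fills all of $S\otimes K$.
Passing to invariants gives $H_m\cong(H_0\otimes K)^G$, which is
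formula \eqref{e-main}.

Several ingredients are borrowed, although we prove what we use. The closest
earlier work is \cite{BC}. The space $Q$ is the module of $\C[G]$-valued
quasi-invariants defined there, and Lemma \ref{l-Q}, with the plan of its
proof, comes from \cite[\S3.2]{BC}. The use of the Euler vector field in
Lemma \ref{l-K} is as in \cite{FelderVeselov}. Dunkl operators on a
neighbourhood of an orbit appear in \cite[\S7]{Opdam3}, and our Taylor map is
modelled on the inverse of Dunkl's intertwining operator \cite{Dunkl2}. Our
contribution is the observation that this map and a dimension count replace
both the Matsuo--Cherednik isomorphism and the analytic or
representation-theoretic input of the earlier proofs.

Section \ref{s-2} rewrites \eqref{e-mhar} in terms of Dunkl operators.
Section \ref{s-3} establishes the Taylor isomorphism. Theorem \ref{t-main} is
deduced in Section \ref{s-4}, where we also obtain two by-products, on
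isotypical components and on quasi-invariants. A few comments are collected in
Section \ref{s-5}.

\section{Dunkl operators and the $m$-harmonic system}\label{s-2}

The group acts on functions by $(gf)(x)=f(g^{-1}x)$. From now on $\alpha$ also
stands for the linear function $(\alpha,x)$. The Dunkl operators are
\begin{equation}\label{e-Dunkl}
D_\xi=\partial_\xi-\sum_{\alpha\in A}m_\alpha\frac{(\alpha,\xi)}{\alpha}
(1-s_\alpha),\qquad \xi\in V.
\end{equation}
They satisfy $gD_\xi g^{-1}=D_{g\xi}$ and, by Dunkl's theorem \cite{Dunkl},
they commute with each other on $S$. Thus $p(D)$ makes sense for $p\in S$.
By definition \cite{Heckman}, $\mathcal L_i$ is the differential operator that
agrees with $\sigma_i(D)$ on invariant polynomials.

Fix an open ball $B\subset V$ whose translates $gB$, $g\in G$, are pairwise
disjoint. Such a ball avoids the reflection hyperplanes, and every non-empty
open set contains one. Let $F$ be the space of holomorphic functions on
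$\Omega=\bigsqcup_g gB$. We describe $f\in F$ by its \emph{pieces}
$f_g=f|_{gB}$, so that
\begin{equation}\label{e-pieces}
(hf)_g=h(f_{h^{-1}g}),\qquad g,h\in G.
\end{equation}
Formula \eqref{e-Dunkl} defines operators on $F$. They still commute, and
$\sigma_i(D)=\mathcal L_i$ on $F^G$. Indeed, the value of either identity at a
point $x$ involves only a finite jet of $f$ along the orbit $Gx$. This jet is
also the jet of a polynomial, which can be chosen invariant if $f$ is.

A holomorphic function $\phi$ on $B$ has a unique invariant extension to
$\Omega$, with pieces $g\phi$. Hence the solutions of \eqref{e-mhar} on $B$ are
identified with the elements of
\[
\mathcal H=\{f\in F^G\,|\,\sigma_i(D)f=0,\ i=1,\dots,n\}.
\]
By \eqref{e-chev}, every homogeneous polynomial of sufficiently high degree
lies in the ideal $(\sigma_1,\dots,\sigma_n)$. Therefore $\mathcal H$ is
contained in
\[
U=\{f\in F\,|\,p(D)f=0\text{ for all }p\in S^k\text{ and all large }k\}.
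\]
The space $U$ is preserved by $G$ and by the $D_\xi$. Our task is to
determine it.

\section{Piecewise polynomials and the Taylor isomorphism}\label{s-3}

We single out two subspaces of $U$. Both are graded by the eigenvalues of the
Euler vector field $E=\sum x_i\partial/\partial x_i$, which commutes with $G$.
Rational degrees are allowed for the moment.

\subsection{The joint kernel of the Dunkl operators}
Let
\[
K=\{f\in F\,|\,D_\xi f=0\text{ for all }\xi\in V\}\subset U.
\]

\begin{lemma}\label{l-K}
The $G$-module $K$ embeds in the regular representation. Its $V_j$-isotypical
component is homogeneous of degree $d_j^-(m)$.
\end{lemma}

\noindent{\it Proof:}
A function $f\in K$ satisfies
\begin{equation}\label{e-K}
\partial_\xi f=\sum_{\alpha\in A}m_\alpha\frac{(\alpha,\xi)}{\alpha}
(1-s_\alpha)f.
\end{equation}
Fix $x_0\in B$. If $f$ vanishes to order at least $k\geq1$ at all points of
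$Gx_0$, then by \eqref{e-K} so do its first derivatives, and $f$ vanishes there
to order at least $k+1$. So $f=0$ as soon as $f$ vanishes on $Gx_0$. Thus $K$
embeds in the functions on the free orbit $Gx_0$. Taking $\xi=x$ in
\eqref{e-K} gives $Ef=\sum_\alpha m_\alpha(1-s_\alpha)f$, and the second claim
follows from \eqref{e-d}. \hfill$\square$

\subsection{Piecewise polynomials}
Let $Q$ consist of those $f\in F$ whose pieces are polynomials satisfying
\begin{equation}\label{e-Q}
f_g-f_{s_\alpha g}\in\alpha^{2m_\alpha}S,\qquad g\in G,\ \alpha\in A.
\end{equation}
This space is graded, and it is $G$-stable by \eqref{e-pieces} and the
invariance of $m$. It contains every function whose $|G|$ pieces are
polynomial multiples of $w=\prod_\alpha\alpha^{2m_\alpha}$. Consequently
\begin{equation}\label{e-big}
(1-t)^nP(Q,t)\geq|G|\,t^{\deg w},\qquad 0<t<1.
\end{equation}

\begin{lemma}[cf.\ \cite{BC}]\label{l-Q}
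The Dunkl operators preserve $Q$. In particular, $Q\subset U$.
\end{lemma}

\noindent{\it Proof:}
Let $f\in Q$. Only the $\alpha$ with $m_\alpha>0$ matter in \eqref{e-Dunkl} and
\eqref{e-Q}. For these, the piece $f_g-s_\alpha(f_{s_\alpha g})$ of
$(1-s_\alpha)f$ vanishes on the hyperplane $\alpha=0$, by \eqref{e-Q}. So each
term of $D_\xi f$ has polynomial pieces.

Fix $g\in G$ and $\beta\in A$ with $k=m_\beta>0$, and put $s=s_\beta$. For a
piecewise polynomial $u$ write $\delta u=u_g-u_{sg}$. We must show that
$\beta^{2k}$ divides $\delta(D_\xi f)$. If $\alpha\neq\beta$, then $\beta^{2k}$
divides $\delta((1-s_\alpha)f)$, because $(1-s_\alpha)f\in Q$, and it still
does so after division by the coprime factor $\alpha$. For the two remaining
terms of $D_\xi f$, write $\delta f=\beta^{2k}v$ with $v\in S$. By
\eqref{e-pieces}, $\delta(sf)=-s(\delta f)=-\beta^{2k}sv$. Their contribution
is therefore
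\[
\partial_\xi(\beta^{2k}v)-k(\beta,\xi)\beta^{2k-1}(v+sv)
=\beta^{2k}\Bigl(\partial_\xi v+k(\beta,\xi)\frac{v-sv}{\beta}\Bigr),
\]
and $(v-sv)/\beta$ is a polynomial. Thus $D_\xi Q\subset Q$. Since $D_\xi$
lowers degrees by one and $Q$ has no negative degrees, $Q\subset U$.
\hfill$\square$

\subsection{The Taylor map}
We need a substitute for the value of a function at the origin. Choose a
degree-preserving projection of the graded space $Q+K$ onto $K$, extend it
linearly to $U$, and average it over $G$. The result is a $G$-equivariant
projection $\pr:U\to K$ which preserves degrees on $Q+K$.

Regard $S\otimes K$ as the space of polynomial maps $u:V\to K$. It carries the
total grading and the action $(gu)(y)=g(u(g^{-1}y))$. Define
$T:U\to S\otimes K$ by the finite sum
\[
(Tf)(y)=\sum_{k\geq0}\frac1{k!}\,\pr(D_y^kf),\qquad y\in V.
\]
The map $T$ is $G$-equivariant, since $D_yg=gD_{g^{-1}y}$. It preserves degrees
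on $Q$, since for $f\in Q$ of degree $d$ the $k$th term has degree $k$ in $y$
and takes values of degree $d-k$. Finally, the commutativity of the Dunkl
operators gives
\begin{equation}\label{e-int}
T(D_\xi f)=\partial_\xi(Tf).
\end{equation}

\begin{thm}\label{t-iso}
We have $U=Q$, the $G$-module $K$ is the regular representation, and
$T:Q\to S\otimes K$ is an isomorphism of graded $G$-modules.
\end{thm}

\noindent{\it Proof:}
Let $0\neq f\in U$, and take a homogeneous $p\in S$ of the highest degree for
which $p(D)f\neq0$. Then $p(D)f\in K$, so \eqref{e-int} gives
\[
(p(\partial)Tf)(0)=\pr(p(D)f)=p(D)f\neq0.
\]
Hence $T$ is injective on $U$.

The pairing $\langle p\otimes\kappa,u\rangle=\kappa\bigl((p(\partial)u)(0)\bigr)$
identifies the free $S$-module $S\otimes K^*$ with the graded dual of
$S\otimes K$; we give dual components the same degree. Let
$J\subset S\otimes K^*$ be the annihilator of $T(Q)$. By Lemma \ref{l-Q} and
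\eqref{e-int}, the graded space $T(Q)$ is stable under all $\partial_\xi$. So
$J$ is a graded $S$-submodule. As $T$ is injective,
$P(J,t)+P(Q,t)=P(K,t)/(1-t)^n$, and \eqref{e-big} yields
\begin{equation}\label{e-count}
0\leq(1-t)^nP(J,t)\leq P(K,t)-|G|\,t^{\deg w},\qquad0<t<1.
\end{equation}
As $t\to1$ the right-hand side tends to $\dim K-|G|$, which is at most $0$ by
Lemma \ref{l-K}. Therefore $\dim K=|G|$, so $K$ is the regular representation,
and $(1-t)^nP(J,t)\to0$. A non-zero element of $J$ of degree $e$ would generate
a free submodule and force $(1-t)^nP(J,t)\geq t^e\to1$. Thus $J=0$, that is,
$T(Q)=S\otimes K$. Since $T$ is injective on $U\supset Q$, it follows that
$U=Q$. \hfill$\square$

\section{Consequences for $m$-harmonic polynomials}\label{s-4}

\subsection{Proof of Theorem \ref{t-main}}
Since $\mathcal H\subset U=Q$, every solution of \eqref{e-mhar} on $B$ is a
polynomial. The same then holds on any connected open set, because it contains
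a ball of the required kind. By \eqref{e-int}, $T$ transforms the equations
$\sigma_i(D)f=0$ into $\sigma_i(\partial)u=0$. Theorem \ref{t-iso} therefore
gives an isomorphism of graded spaces
\begin{equation}\label{e-H}
H_m\cong\mathcal H\cong(H_0\otimes K)^G.
\end{equation}
As $K$ is regular, $\dim H_m=\dim H_0=|G|$. Moreover $K$ is the sum of
$\dim V_j$ copies of each $V_j$, placed in degree $d_j^-(m)$ by
Lemma \ref{l-K}. The character of $H_0^k$ is real, so
$\dim(H_0^k\otimes V_j)^G=\dim\mathrm{Hom}_G(V_j,H_0^k)$. This proves
\eqref{e-main}.

For the symmetry, let $V_{j^*}=V_j\otimes\det$. Tensoring with $\det$
interchanges the eigenspaces of each reflection, so
$d_j^-(m)+d_{j^*}^-(m)=M-N$. We also have the classical relation
$t^NP_j(t^{-1})=P_{j^*}(t)$. To check it, use \eqref{e-chev} and Molien's
formula to write
\[
P_j(t)=\frac1{|G|}\prod_{i=1}^n(1-t^{d_i})
\sum_{g\in G}\frac{\mathrm{tr}_{V_j}(g)}{\det(1-tg)},
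\]
and substitute $\det(1-t^{-1}g)=(-t)^{-n}\det(g)\det(1-tg)$ and
$\sum d_i=N+n$. The operation $P(t)\mapsto t^MP(t^{-1})$ thus sends the $j$th
term of \eqref{e-main} to the $j^*$th, and fixes the sum. Constants are
$m$-harmonic, so $P(H_m,0)\neq0$ and the degree is exactly $M$.
\hfill$\square$

\medskip

\noindent{\bf Example.}
Let $G=\Z/2\Z$ act on $\C$. Then $Q$ is the space of pairs of polynomials
congruent modulo $x^{2m}$. The kernel $K$ is spanned by the even function with
pieces $(1,1)$ and the odd function with pieces $(x^{2m},-x^{2m})$. In
$(H_0\otimes K)^G$ they are paired with the harmonic polynomials $1$ and $y$
respectively. The resulting degrees $0$ and $2m+1$ are those of the solutions
$1$ and $x^{2m+1}$ of $\phi''-2m\phi'/x=0$.

\subsection{Isotypical components}
The rest of this section is not needed for Theorem \ref{t-main}. Let
$P_j(H_m,t)$ be the generating function of the multiplicities of $V_j$ in the
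homogeneous components of $H_m$.

\begin{proposition}[cf.\ \cite{Opdam2,FelderVeselov}]\label{p-isot}
There is a permutation $\pi_m$ of $\{1,\dots,p\}$, preserving the dimensions of
the $V_j$, such that
\[
P_{\pi_m(j)}(H_m,t)=t^{d_j^-(m)}P_j(t).
\]
\end{proposition}

\noindent{\it Proof:}
The rule $(R_hf)_g=f_{gh}$ defines a second action of $G$ on $Q$. It commutes
with the first action and with the $D_\xi$, because these change the index $g$
only by left multiplication. In particular it preserves $K\subset Q$. On
$\mathcal H$ it induces the natural action on $H_m$, since $f_h=h\phi$ if $f$
extends $\phi$. After averaging $\pr$ over the $R_h$, we may assume that
$TR_h=(1\otimes R_h)T$.

The algebra $\C[G]$ acts faithfully on $Q$ through $R$, as one sees on the
function with $f_1=w$ and all other pieces zero. By Theorem \ref{t-iso} it then
acts faithfully on $K$. Put $K_j=\mathrm{Hom}_G(V_j,K)$, a space of dimension
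$\dim V_j$. The homomorphism
\[
R:\C[G]\to\mathrm{End}_G(K)=\oplus_j\mathrm{End}_\C(K_j)
\]
is injective between algebras of dimension $|G|$, hence bijective. So the
$K_j$ are simple and pairwise non-isomorphic under $R$. Define $\pi_m$ by
$K_j\cong V_{\pi_m(j)}$. Now \eqref{e-H} reads
$H_m\cong\oplus_j(H_0\otimes V_j)^G\otimes K_j$, with $K_j$ in degree
$d_j^-(m)$, and the claim follows. \hfill$\square$

\medskip

\noindent{\bf Remark.}
An element of $K_j$ is an equivariant function $\psi$ on $\Omega$ with values
in the dual of $V_j$, satisfying \eqref{e-K}. On $B$ this is the KZ system
\[
\partial_\xi\psi(x)=\sum_{\alpha\in A}m_\alpha
\frac{(\alpha,\xi)}{(\alpha,x)}(1-s_\alpha)\psi(x),
\]
in which $s_\alpha$ acts on the values of $\psi$, and $R$ is the natural action
of $G$ on its polynomial solutions. So $\pi_m$ is the permutation studied by
Opdam and used in \cite{FelderVeselov}. Its description by characters of Hecke
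algebras, and its values for each $G$, are given in \cite{Opdam2}; we neither
use nor reprove them.

\subsection{Quasi-invariants}
Let $Q_m\subset S$ be the ring of quasi-invariants, the polynomials $\phi$ with
$\phi-s_\alpha\phi\in\alpha^{2m_\alpha}S$ for all $\alpha\in A$.

\begin{corollary}[\cite{EG,BEG}]
We have $H_m\subset Q_m$ and
\[
P(Q_m,t)=\frac{P(H_m,t)}{\prod_{i=1}^n(1-t^{d_i})}.
\]
\end{corollary}

\noindent{\it Proof:}
The map $f\mapsto f_1$ identifies $Q^G\supset\mathcal H$ with $Q_m\supset H_m$.
By Theorem \ref{t-iso}, \eqref{e-chev} and \eqref{e-H}, we have isomorphisms of
graded spaces $Q^G\cong(S\otimes K)^G\cong S^G\otimes H_m$. \hfill$\square$

\medskip

The inclusion $H_m\subset Q_m$ was first proved in \cite{FeiginVeselov}.

\section{Concluding remarks}\label{s-5}

No differential equation had to be solved or analytically continued above. For
the system \eqref{e-K} we used only that a solution is determined by its
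initial values. That it has $|G|$ independent solutions, all with polynomial
pieces, is a consequence of \eqref{e-count}. In algebraic terms, the graded
dual of $Q$ is a module over the Dunkl operators with at most $|G|$ generators
and of rank at least $|G|$, and such a module is free.

The integrality of $m$ serves only to construct the large space $Q$.
Lemma \ref{l-K} and the injectivity of the Taylor map do not depend on it.

Like the earlier proofs, this one does not produce closed formulas for the
$m$-harmonic polynomials, since it controls $K$ and $T^{-1}$ only by counting.
It would be interesting to find a natural choice of the projection $\pr$ for
which $T^{-1}$ can be written explicitly.

\end{document}
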